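\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Generation of Arbitrary Sets of Dark Solitons with Phase Imprinting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that phase imprinting alone can generate any finite set of dark
solitons with distinct velocities in a uniform one dimensional
condensate. All the velocities and positions can be prescribed exactly,
and no other soliton appears. A staircase of $N$ sharp steps always
suffices for $N$ solitons, and fewer steps never do. We also design a
phase grating which generates the same solitons with arbitrarily little
sound below any given wave number.
\end{abstract}

\maketitle

Dark solitons are the basic localized excitations of defocusing nonlinear
media, and have long been studied in optical fibers \cite{Kivshar} and in
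Bose-Einstein condensates (BECs) \cite{Review}. In a BEC they are usually
made by phase imprinting \cite{Dobrek,Burger,Phillips}, in which a short
pulse of far-detuned light writes a phase pattern on the cloud and leaves
its density untouched. Only half of the wave function is then under
control, and one would like to know which sets of solitons are within
reach.

Wu, Liu, and Niu \cite{Wu} mapped this problem onto a damped driven
pendulum. They designed phase steps that produce one soliton of a chosen
velocity, possibly along with others, or a chosen number of solitons with
uncontrolled velocities. The velocities produced by one or two sharp steps
have also been calculated \cite{Gredeskul,Romero}, and steps placed far
apart are known to act almost independently \cite{Romero}. Such imprints
emit sound, and the established remedy is to engineer the density together
with the phase \cite{Carr,Fritsch}. To our knowledge, no scheme has been
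given that fixes all the velocities and positions, or suppresses the
sound, by the phase alone.

In this Letter we show that both can be done. We first prove that any $N$
solitons, however strongly they overlap, are generated by a staircase of
$N$ phase steps. The pendulum of Ref.~\cite{Wu} limits the number of
solitons that a group of steps can carry, and this limit lets us apply a
topological argument. We then construct a phase grating which generates
the same solitons and moves the accompanying sound to arbitrarily short
wavelengths. At the end we give the staircase explicitly for two colliding
solitons. As in Ref.~\cite{Wu}, the solitons and the sound are identified
by the conserved scattering data of the initial state.

We neglect the trap and describe the BEC by
\be\label{eq:nls}
i\frac{\partial\psi}{\partial t}=-\frac12\frac{\partial^2\psi}{\partial x^2}
+|\psi|^2\psi\,,
\ee
in units where the background density and the speed of sound equal one.
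The initial state $\psi(x)$ is bounded, and tends exponentially fast to $1$
on the left and to $e^{i\sigma}$ on the right. A phase imprint has
$\psi=e^{iS(x)}$, and is called a right step if $S$ never decreases. The
fate of $\psi$ is governed by the Zakharov-Shabat (ZS) equations
\cite{Zakharov,Faddeev},
\be\label{eq:zs}
i\dot U_1+\psi U_2=\lambda U_1\,,\qquad
i\dot U_2-\psi^*U_1=-\lambda U_2\,,
\ee
where the dot stands for ${\rm d}/{\rm d}x$. We write
$\lambda=\cos\beta$ and $\kappa=\sin\beta$, with $0\le\beta\le\pi$ for
$|\lambda|\le1$. The Jost solutions are fixed by
\be\label{eq:jost}
\begin{aligned}
U^-&\simeq e^{\kappa x}\big(e^{i\beta/2},\,e^{-i\beta/2}\big),
&& x\to-\infty,\\
U^+&\simeq e^{-\kappa x}\big(e^{i(\sigma-\beta)/2},\,e^{-i(\sigma-\beta)/2}\big),
&& x\to+\infty,
\end{aligned}
\ee
and their Wronskian is denoted by $2i\kappa\,a(\lambda)$. They solve
Volterra equations whose kernels grow at most linearly in $x$, uniformly
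for bounded real $\lambda$ (see, e.g., Ref.~\cite{Demontis}). Hence they
are continuous in $\lambda$, also at $\lambda=\pm1$. They are also
continuous in $\sigma$ and in the deviation of $\psi$ from its two limits,
measured in the norm $\int(1+|x|)|\cdot|\,{\rm d}x$.

Each zero $\lambda_j=\cos\beta_j$ of $a$ in $(-1,1)$ yields a dark soliton
of velocity $-\lambda_j$. These zeros are simple, so the velocities are
always distinct. At such a zero the two Jost solutions are proportional,
\be\label{eq:X}
U^-=\pm\,e^{2\kappa_jX_j}\,U^+\,.
\ee
We call $X_j$ the position of the soliton. It evolves as
$X_j-\lambda_jt$, and for a pure single soliton it marks the density
minimum. The pairs $(\beta_j,X_j)$ form the complete discrete scattering
data. A set of $N$ solitons is thus a point of the connected open set
\be
{\cal Y}=\{\pi>\beta_1>\dots>\beta_N>0\}\times\mathbb{R}^N\,.
\ee

To count the solitons we use the pendulum mapping of Ref.~\cite{Wu}, in a
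form that allows $|\psi|\ne1$. For $|\lambda|\le1$ the Jost solutions can
be written as $U=\sqrt\rho\,(e^{-i\chi/2},e^{i\chi/2})$, with
\be\label{eq:chi}
\dot\chi=2\lambda-2\,{\rm Re}(\psi e^{i\chi})\,,\quad
\dot\rho=-2\rho\,{\rm Im}(\psi e^{i\chi})\,.
\ee
Here $\chi_-(-\infty)=-\beta$ and $\chi_+(+\infty)=\beta-\sigma$. For a
phase imprint the angle $\theta=\chi+S$ obeys
\be\label{eq:pend}
\dot\theta=\dot S+2\cos\beta-2\cos\theta\,,
\ee
which is the pendulum of Ref.~\cite{Wu} with $\varphi=\theta+\pi/2$.

Consider the mismatch $\Phi(\beta)=\chi_-(x_0)-\chi_+(x_0)$ at some point
$x_0$. It is continuous on $[0,\pi]$, and there is a soliton at
$\beta\in(0,\pi)$ exactly when $\Phi(\beta)$ is a multiple of $2\pi$.
Equation (\ref{eq:chi}) gives
${\rm d}(\rho\,\partial_\lambda\chi)/{\rm d}x=2\rho$. Integrating from
$\mp\infty$, we find $\partial_\lambda\chi_->0>\partial_\lambda\chi_+$, so
${\rm d}\Phi/{\rm d}\beta<0$. The number of solitons is therefore the
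number of multiples of $2\pi$ strictly between $\Phi(\pi)$ and $\Phi(0)$.
We call a state {\it regular} if neither of these end values is a multiple
of $2\pi$. This property does not depend on $x_0$. A small perturbation of
a regular state keeps the number of solitons and changes their data
continuously.

Our first design is the staircase
\be\label{eq:stair}
S(x)=\sum_{i=1}^{M}2\gamma_i\,\Theta(x-x_i)\,,
\ee
where $\Theta$ is the unit step, $x_1<\dots<x_M$, and $0<\gamma_i<\pi$.
Since only $e^{iS}$ matters, this covers all piecewise constant imprints.
The result is as follows.

{\bf (I)} {\it For every point of ${\cal Y}$ there is a staircase with
$M=N$ steps which generates exactly these $N$ solitons and no others. No
staircase with fewer steps does so.}

We begin with the second assertion. Take $x_0$ just to the right of $x_M$,
so that $\Phi=\theta(x_0)-\beta$, where the pendulum starts at
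$\theta=-\beta$ and is kicked forward by $2\gamma_i<2\pi$ at each step.
For $\beta=0$ it cannot reach the fixed points $0,2\pi,4\pi,\dots$ between
kicks. Thus $\theta<2\pi i$ after the $i$th kick, and $\Phi(0)<2\pi M$. For
$\beta=\pi$ the first kick moves it ahead of the fixed point $-\pi$, to
which it never returns, so $\Phi(\pi)>-2\pi$. Only the multiples
$0,2\pi,\dots,2\pi(M-1)$ remain. Hence $M$ steps generate at most $M$
solitons, and the state is regular whenever they generate $M$.

It follows that the $N$-step staircases with $N$ solitons form an open set
${\cal D}$ in the $2N$ parameters $(\gamma_i,x_i)$. Their data define a map
$F:{\cal D}\to{\cal Y}$, which is smooth because
${\rm d}\Phi/{\rm d}\beta\neq0$. We have to show that $F$ is onto, and we
do so by computing its degree \cite{degree}.

Between the steps, any solution of Eq.~(\ref{eq:zs}) has the form
\be
\begin{aligned}
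U={}&p\,e^{\kappa x}\big(e^{i(S+\beta)/2},e^{-i(S+\beta)/2}\big)\\
&+q\,e^{-\kappa x}\big(e^{i(S-\beta)/2},e^{-i(S-\beta)/2}\big)\,.
\end{aligned}
\ee
Continuity of $U$ at $x_i$ multiplies the column $(p,q)$ by
\be\label{eq:M}
M_i=\frac1\kappa\begin{pmatrix}
\sin(\beta-\gamma_i)&-\sin\gamma_i\,e^{-2\kappa x_i}\\
\sin\gamma_i\,e^{2\kappa x_i}&\sin(\beta+\gamma_i)
\end{pmatrix},
\ee
which has unit determinant. The solution $U^-$ has $(p,q)=(1,0)$ on the
left, $U^+$ has $(0,1)$ on the right, and $a=(M_N\cdots M_1)_{11}$.

Now take any sequence in ${\cal D}$ for which the $\beta_j$ converge to $N$
distinct points of $(0,\pi)$. After passing to a subsequence, each
$\gamma_i$ converges in $[0,\pi]$, and each spacing $x_{i+1}-x_i$ either
converges or tends to infinity. The diverging spacings cut the staircase
into clusters $c=1,\dots,m$, numbered from the left. Let cluster $c$ have
$n_c$ steps, the first of them at $y_c$. The product of its matrices
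(\ref{eq:M}) is
\be
T_c=\begin{pmatrix}A_c&B_c\,e^{-2\kappa y_c}\\
C_c\,e^{2\kappa y_c}&D_c\end{pmatrix}.
\ee
The coefficients $A_c,\dots,D_c$ depend only on $\beta$ and on the heights
and spacings within the cluster, so they converge. Every term of
$a=(T_m\cdots T_1)_{11}$ other than $\prod_cA_c$ contains a factor
$e^{-2\kappa(y_{c'}-y_c)}$ with $c'>c$. Therefore
\be\label{eq:fact}
a\to\prod_cA_c
\ee
locally uniformly in $0<\beta<\pi$, and each limiting $\beta_j$ is a zero
of some limiting $A_c$.

The zeros of $A_c$ are the solitons of the limiting cluster on its own. By
the pendulum count there are at most $n_c$ of them. There are fewer if two
steps have merged, or if a step has become trivial with $\gamma_i=0$ or
$\pi$. But $\sum_cn_c=N$, and there are $N$ distinct zeros to account for.
So every limiting cluster has $n_c$ distinct nontrivial steps and exactly
$n_c$ solitons, and each soliton belongs to just one cluster.

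Let soliton $j$ belong to cluster $c$. Comparing the coefficients $q$ of
$U^-$ and $U^+$ just to the right of this cluster, we obtain from
Eq.~(\ref{eq:X}) the identity
\be\label{eq:Xexact}
e^{2\kappa_jX_j}=\left|\frac{(T_c\cdots T_1)_{21}}
{(T_m\cdots T_{c+1})_{11}}\right|_{\beta=\beta_j}.
\ee
We divide by $e^{2\kappa_jy_c}$ and drop the same exponentially small
terms as before. This gives
\be\label{eq:anchor}
e^{2\kappa_j(X_j-y_c)}\to
\left|C_c\,\frac{\prod_{c'<c}A_{c'}}{\prod_{c'>c}A_{c'}}\right|_{\beta=\beta_j}.
\ee
The limit is finite and nonzero. Indeed, $A_{c'}\ne0$ for $c'\ne c$, and
$B_cC_c=-1$ when $A_c=0$. In other words, each soliton stays within a
bounded distance of its own cluster.

Equation (\ref{eq:anchor}) has two consequences. First, suppose that the
$X_j$ converge as well. Every cluster carries a soliton, so all the $y_c$
are bounded. There is then only one cluster, and a subsequence converges to
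a point of ${\cal D}$. Hence $F$ is proper: the preimage of a compact set
is compact. Such a map has a degree, namely the number of preimages of a
noncritical value, counted with the sign of the Jacobian. As ${\cal Y}$ is
connected, the degree is the same for all values, and $F$ is onto if it is
not zero \cite{Outerelo}.

Second, the degree can be evaluated. Fix the $\beta_j$, and let all
distances between the target positions exceed $L\to\infty$. For this
paragraph, number the solitons from left to right. This permutes the
$\beta_j$ and the $X_j$ together and does not affect the Jacobian. By
Eq.~(\ref{eq:anchor}) no two solitons can share a cluster, so every cluster
is a single step. Equations (\ref{eq:M}), (\ref{eq:fact}) and
(\ref{eq:anchor}) then force any sequence of preimages to satisfy
\be\label{eq:far}
\gamma_j\to\beta_j\,,\qquad x_j-X_j\to-s_j(\beta)\,,
\ee
where
\be
s_j(\beta)=\frac1{2\sin\beta_j}\sum_{l\ne j}{\rm sgn}(j-l)
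\ln\left|\frac{\sin(\beta_j-\beta_l)}{\sin\beta_j}\right|.
\ee
Measure both the $j$th step and the $j$th soliton from the $j$th target
position, and call the coordinate of the step $\xi_j$. For large $L$ all
preimages lie in a small fixed ball around $(\gamma,\xi)=(\beta,-s(\beta))$.
On this ball the terms dropped in Eqs.~(\ref{eq:fact}) and
(\ref{eq:anchor}) are exponentially small in $L$, and so are their first
derivatives. The zeros of $\prod_l\sin(\beta-\gamma_l)$ are simple. Hence
the ball lies in ${\cal D}$, and $F$ converges on it, with its first
derivatives, to
\be
(\gamma,\xi)\mapsto\big(\gamma,\ \xi+s(\gamma)\big)\,.
\ee
This map is invertible with unit Jacobian. For large $L$ the target thus
has exactly one preimage, at which the Jacobian is positive. The degree is
one, and (I) is proved. We have also shown that for well separated solitons
the staircase is unique and is given asymptotically by Eq.~(\ref{eq:far}).

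In particular, a right step can send any chosen number of its solitons in
either direction, with any speeds below that of sound. Nor do the steps
have to be infinitely sharp. The preimage of a given target is compact, so
it lies in an open set $\Omega$ whose closure is a compact subset of
${\cal D}$. Replace each step by a smooth monotone ramp of fixed shape and
width $w$. All staircases in $\overline\Omega$ are regular, so for small
$w$ there are still exactly $N$ solitons, and their data converge to $F$
uniformly on $\overline\Omega$ as $w\to0$. The degree on $\Omega$ remains
one. For every sufficiently small $w$, the target is therefore met exactly
by $N$ smooth steps.

Next we turn to the sound. It is described by $a(\lambda)$ on the
continuous spectrum $\lambda=\pm\sqrt{1+k^2}$, where $\kappa$ is imaginary,
$|\kappa|=k$, and $2k$ is the wave number of the Bogoliubov mode. There
$|a|^{-2}\le1$ is the transmission probability of Eq.~(\ref{eq:zs}). The
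number of atoms in the modes with $k<K$ is
\be\label{eq:sound}
{\cal N}(K)=\frac2\pi\sum_\pm\int_0^K{\rm d}k\,
\ln\big|a(\pm\sqrt{1+k^2})\big|\,,
\ee
in accordance with the trace formula \cite{Faddeev}
\be\label{eq:trace}
\int(1-|\psi|^2)\,{\rm d}x=2\sum_j\kappa_j-{\cal N}(\infty)\,.
\ee

One effect of the sound is to displace the solitons as it leaves. The
long-time formula of Cuccagna and Jenkins \cite{Cuccagna}, proved for
smooth data with $\sigma=\pi$, shifts the outgoing soliton from
$X_j-\lambda_jt$ by two amounts. One is the usual collision shift, which
depends only on the velocities. The other reads, in our notation,
\be
\Delta_j=-\frac1{2\pi}\sum_\pm\int_0^\infty
\frac{\ln|a(\lambda)|\ {\rm d}k}{|\lambda|\,(\lambda-\lambda_j)}\,.
\ee
Result (I) remains true with $X_j+\Delta_j$ in place of $X_j$. To see this,
note that on the continuous spectrum the moduli of the entries in each row
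of Eq.~(\ref{eq:M}) add up to at most $1+2/k$. Hence
$0\le\ln|a|\le N\ln(1+2/k)$ for all staircases. So $\Delta_j$ is continuous
on ${\cal D}$, and bounded as long as $\beta_j$ stays away from $0$ and
$\pi$. The maps $(\beta_j,X_j+\nu\Delta_j)$ with $0\le\nu\le1$ then form a
proper homotopy, and all have degree one.

The sound cannot be removed altogether. For a phase imprint the left side
of Eq.~(\ref{eq:trace}) vanishes, so ${\cal N}(\infty)=2\sum_j\kappa_j$:
the atoms missing from the solitons have to go somewhere. A single sharp
step has $|a|^2=1+\kappa_1^2/k^2$, and puts them at wavelengths comparable
to the soliton width. Our second result is that they can be put beyond any
cutoff.

{\bf (II)} {\it For every point of ${\cal Y}$, every $K>0$, and every
$\epsilon>0$, there is a continuous right step, constant outside a finite
interval, which generates exactly these $N$ solitons and no others, and has
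${\cal N}(K)<\epsilon$.}

The design starts from the pure $N$-soliton state with data
$P=(\beta_j,X_j)$ \cite{Zakharov,Faddeev,Hirota},
\be\label{eq:Psi}
\Psi=\frac1\tau\sum_JE_J\prod_{j\in J}e^{2i\beta_j}\,,\qquad
\tau=\sum_JE_J\,,
\ee
where $J$ runs over the subsets of $\{1,\dots,N\}$ and
\be
E_J=\prod_{j\in J}e^{2\kappa_j(x-X_j)}\prod_{j\in J,\,l\notin J}
\left|\frac{\sin\frac12(\beta_j+\beta_l)}{\sin\frac12(\beta_j-\beta_l)}\right|.
\ee
It has $\sigma=2\sum_j\beta_j$, and $|a|=1$ on the continuous spectrum. Its
density is $|\Psi|^2=1-{\rm d}^2\ln\tau/{\rm d}x^2$. Since $\tau$ is a
positive sum of exponentials, not all with the same rate, $\ln\tau$ has a
positive second derivative, and $|\Psi|<1$ everywhere. This lets us hide
the amplitude in the modulation of a fine grating, an idea borrowed from
phase-only holograms in optics \cite{Kirk}. The procedure is:\\
{\bf 1}) choose a large length $R$, and then a large wave number $Q$;\\
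{\bf 2}) for $|x|\le R$ set
\be\label{eq:grating}
S(x)=Qx+2\arg\big[1+\Psi(x)e^{-iQx}\big]\,,
\ee
with the argument between $-\pi/2$ and $\pi/2$;\\
{\bf 3}) over a distance $1/Q$, join $S$ linearly to $-2\pi n$ on the left
and to $\sigma+2\pi n$ on the right, where $n$ is an integer with
$2\pi n>QR+\pi$;\\
{\bf 4}) adjust $P$ slightly to cancel the remaining error in the soliton
data.

To justify the procedure, let $P$ range over a closed ball
${\cal B}\subset{\cal Y}$ of radius $\delta$ centered at the target $P_0$.
All estimates below are uniform on ${\cal B}$, and we take $x_0=0$.

Consider first the truncated state $\Psi_R$, which equals $\Psi$ for
$|x|\le R$ and the limiting values $1$ and $e^{i\sigma}$ outside. Its Jost
solutions converge to those of $\Psi$ as $R\to\infty$, and its mismatch
$\Phi_R$ converges uniformly to $\Phi$. This alone does not exclude extra
solitons, because arbitrarily small perturbations of a pure soliton can
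create them near $\lambda=\pm1$ \cite{Cuccagna}. The bound $|\Psi|<1$ does
exclude them.

At $\beta=0$, Eq.~(\ref{eq:chi}) gives $\dot\chi\ge2(1-|\Psi|)>0$. For
$\Psi$ we thus have $\chi_-(-R)>0$ and $\chi_+(R)<-\sigma$, whereas for
$\Psi_R$ these are equalities. On $[-R,R]$ the two states give the same
equation, whose solutions cannot cross, so $\Phi_R(0)<\Phi(0)$. At
$\beta=\pi$ we have $\dot\chi<0$, and the inequalities are reversed.
Therefore
\be\label{eq:nest}
\Phi(\pi)<\Phi_R(\pi)<\Phi_R(0)<\Phi(0)\,.
\ee
The outer open interval contains exactly $N$ multiples of $2\pi$. For large
$R$ they all lie strictly inside the inner one. So $\Psi_R$ is regular and
has exactly $N$ solitons, whose data tend to $P$ as $R\to\infty$.

Now fix $R$, so that $|\Psi|\le r<1$ on $[-R,R]$. Differentiating
Eq.~(\ref{eq:grating}), we find
\be
\dot S=Q\,\frac{1-|\Psi|^2}{|1+\Psi e^{-iQx}|^2}+O(1)\,.
\ee
This is positive for large $Q$, and the two joins rise by the choice of
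$n$. Hence $S$ is a right step. On $[-R,R]$ the imprinted state is
\be\label{eq:orders}
\begin{aligned}
e^{iS}&=\frac{\Psi+e^{iQx}}{1+\Psi^*e^{iQx}}\\
&=\Psi+(1-|\Psi|^2)\sum_{l\ge1}(-\Psi^*)^{l-1}e^{ilQx}\,.
\end{aligned}
\ee
The zeroth diffraction order is the state we want, and the surplus atoms
sit in the higher orders. The coefficients of the series and their
derivatives decay geometrically. Integrating each term by parts and adding
the joins, we get
\be
g(x)=\int_{-\infty}^x\big(e^{iS}-\Psi_R\big)\,{\rm d}x'=O(1/Q)\,.
\ee

Write Eq.~(\ref{eq:zs}) for $\Psi_R$ as $\dot U=HU$. For $e^{iS}$ it
becomes $\dot U=(H+\dot G)U$, where $G$ is the off-diagonal matrix with
entries $G_{12}=ig$ and $G_{21}=-ig^*$. The substitution $U=(1+G)V$ turns
this into
\be
\dot V=(1+G)^{-1}(H+HG+\dot GG)\,V\,.
\ee
Since $\dot G$ is bounded and $G=O(1/Q)$, the matrix on the right is
$H+O(1/Q)$. By Gronwall's inequality, the Jost solutions of $e^{iS}$ and
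$\Psi_R$ differ by $O(1/Q)$ on $[-R-1,R+1]$, uniformly for bounded real
$\lambda$. As $\Psi_R$ is regular, the grating also has exactly $N$
solitons for large $Q$. Their data $f(P)$ are continuous in $P$ and tend to
those of $\Psi_R$.

Given $\eta>0$, we can thus choose $R$ and then $Q$ so that two things hold
throughout ${\cal B}$. One is $|f(P)-P|\le\delta$. The other is that the
Wronskians of the grating and of $\Psi$ differ by at most $\eta$ for
$k\le K$. By the first, $P\mapsto P_0+P-f(P)$ maps ${\cal B}$ into itself,
and Brouwer's theorem gives a fixed point. At that point $f(P)=P_0$, so the
solitons are exactly the prescribed ones. By the second,
$2k|a|\le2k+\eta$, and so
\be
{\cal N}(K)\le\frac4\pi\int_0^K{\rm d}k\,\ln\Big(1+\frac\eta{2k}\Big)\,.
\ee
The right side tends to zero with $\eta$, which proves (II). The sum rule
(\ref{eq:trace}) shows that the cutoff $K$ cannot be dropped.

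Finally, we work out the staircase for two solitons that are in the middle
of their collision at $t=0$, so that $X_1=X_2=0$. Here the steps are far
from independent. Take two equal steps of height $2\gamma$ at $x=\pm d/2$.
By Eq.~(\ref{eq:M}) the condition $a=0$ reads
$(\kappa\cot\gamma-\lambda)^2=e^{-2\kappa d}$, and Eq.~(\ref{eq:Xexact})
gives $X=0$ at each root. We assign one sign of the square root to each
soliton,
\be
\cot\gamma=\frac{\lambda_1+e^{-\kappa_1d}}{\kappa_1}
=\frac{\lambda_2-e^{-\kappa_2d}}{\kappa_2}\,.
\ee
The two expressions agree when
\be
\kappa_2\,e^{-\kappa_1d}+\kappa_1\,e^{-\kappa_2d}=\sin(\beta_1-\beta_2)\,.
\ee
The left side falls from $\kappa_1+\kappa_2>\sin(\beta_1-\beta_2)$ to zero
as $d$ grows, so every pair of velocities determines exactly one $d>0$. By
the pendulum count there is no third soliton. For opposite velocities
$\pm v$, the recipe reduces to two steps of $\pi$ at the distance
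$d=\ln(1/v)/\sqrt{1-v^2}$.

Two questions remain open. We have proved that the staircase is unique only
for well separated solitons, although the degree being one is consistent
with uniqueness in general. We have also not estimated the optical
resolution that a given target requires. For deep solitons both designs may
call for features finer than the healing length.

\end{document}
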